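\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\overline H}
\newcommand{\lb}{\overline\lambda}

\begin{document}

\title[Concentration for multigroup diffusion in random media]{A short proof of concentration for multigroup neutron diffusion in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong and Souganidis determined the almost sure limit of the principal eigenvalue of a cooperative elliptic system with rapidly oscillating stationary ergodic coefficients, and gave a condition under which the eigenfunctions concentrate exponentially. We give a short proof of their theorem, under the same hypotheses. It consists in averaging the logarithm of the eigenfunction over translations, in one fixed environment. Apart from standard elliptic estimates, it uses only the maximum principle and the ordinary ergodic theorem. No homogenization theorem is needed; instead, homogenization of the associated Hamilton--Jacobi system comes out as a by-product.
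\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the principal eigenvalue problem
\begin{multline}\label{eq}
-\ep^2\tr\big(A_\alpha(\tfrac x\ep,\omega)D^2\varphi^\ep_\alpha\big)+\ep\, b_\alpha(\tfrac x\ep,\omega)\cdot D\varphi^\ep_\alpha+\sum_{\beta=1}^m c_{\alpha\beta}(\tfrac x\ep,\omega)\varphi^\ep_\beta\\
=\lambda_\ep\sum_{\beta=1}^m\sigma_{\alpha\beta}(\tfrac x\ep,\omega)\varphi^\ep_\beta\quad\text{in }U,
\end{multline}
\begin{equation}\label{bc}
\varphi^\ep_\alpha>0\quad\text{in }U,\qquad \varphi^\ep_\alpha=0\quad\text{on }\partial U,
\end{equation}
for $\alpha=1,\dots,m$. The domain $U\subseteq\Rd$ is bounded, the coupling is cooperative, and the coefficients are stationary ergodic random fields.

In reactor physics \eqref{eq} is the multigroup diffusion model: $\varphi^\ep_\alpha$ is the flux of neutrons in one energy range, and the reactor is critical when $\lambda_\ep=1$. For periodic coefficients, Capdeboscq \cite{Cap} found an expansion of $\lambda_\ep$ and a factorization of the eigenfunctions whose dominant part is an exponential $\exp(-\overline\theta\cdot x/\ep)$. Armstrong and Souganidis \cite{AS} obtained the leading order in random media. They showed that $\lambda_\ep$ converges almost surely to a constant $\lb$ determined by an effective Hamiltonian $\Hb$, and that $-\ep\log\varphi^\ep_\alpha$ has an affine limit if $\Hb(\cdot,\lb)$ has only one minimizer.

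\medskip

Their proof passes through the homogenization of the Hamilton--Jacobi system solved by $-\ep\log\varphi^\ep$. A subcorrector first gives convergence in mean for an approximate cell problem. This is upgraded to almost sure convergence by means of a metric problem in exterior domains, the subadditive ergodic theorem and perturbed test function arguments; that step is outlined in \cite[Section 6]{AS} and relies on \cite{AS2}. The convergence of the eigenvalues is then proved separately, and its limit is identified using homogenization. The treatment of more general systems by Fehrman \cite{F} also uses the metric problem. For scalar equations, Armstrong and Tran \cite{AT} gave a shorter route, still through the subadditive theorem, while Kosygina, Rezakhanlou and Varadhan \cite{KRV} use stochastic control and a minimax argument.

\medskip

We replace these steps by one observation. Fix a typical environment, and suppose that $\lambda_\ep\to\mu$ and $-\ep\log\varphi^\ep_\alpha\to\psi$ along a subsequence. Look at the coefficients and at $-\log\varphi^\ep$ on the microscopic scale, from a point chosen uniformly in a macroscopic ball $B$. In the limit one sees a stationary random pair, made of an environment and an entire solution. By the ergodic theorem this solution has an asymptotic slope, whose mean is $\fint_B D\psi$. By the maximum principle the slope lies in the convex set $\{\Hb(\cdot,\mu)\le0\}$. Hence
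\begin{equation*}
\Hb\Big(\fint_B D\psi\,dx,\ \mu\Big)\le 0 .
\end{equation*}
This inequality gives both $\mu\le\lb$ and the concentration. The bound $\mu\ge\lb$ is one more application of the maximum principle. Since the environment is fixed from the start, there is no convergence in probability to upgrade. All the solutions involved are classical.

Several ingredients are borrowed. The logarithmic transformation, the definition of $\Hb$ and the use of the Harnack inequality are those of \cite{AS}. The upper limit defining $\Hb$ is treated as in \cite{F}, and the comparison in Lemma~\ref{slopes}(ii) is due to Lions and Souganidis \cite{LS}. Stationary laws of an environment together with a function having a random slope appear in Cardaliaguet and Souganidis \cite{CS}, who construct correctors when homogenization in probability is known, and in Damron and Hanson \cite{DH} in first-passage percolation. Averaging over translations is the classical device of Krylov and Bogolyubov; Sandier and Serfaty \cite{SS} combine it with the ergodic theorem to bound two-scale energies from below. The contribution here is to apply it to the eigenfunctions in a single environment.

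\medskip

Section~\ref{prelim} lists the hypotheses and the results we quote, and Section~\ref{results} states the theorems. The approximate cell problem is solved in Section~\ref{aux}. In Section~\ref{effective} we define $\Hb$ and prove the averaging inequality. The proof of the main theorem is completed in Section~\ref{conc}. Section~\ref{homog}, on which that proof does not depend, deduces homogenization.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The indices $\alpha,\beta$ range over $\{1,\dots,m\}$. Inequalities for $\R^m$-valued functions hold in every component, and a scalar function is identified with the vector all of whose components equal it. We write $B(z,r)$ for an open ball, $2B$ for the concentric double of a ball $B$, and $V/\ep:=\{y:\ep y\in V\}$. Throughout, $\zeta(y):=(1+|y|^2)^{1/2}$. For $u\in C^2(V)^m$ set
\begin{equation*}
\|u\|_V:=\max_{\alpha,\beta}\Big(\sup_V|u_\alpha-u_\beta|+\|Du_\alpha\|_{C^{1,1/2}(V)}\Big).
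\end{equation*}
Let $X_K:=\{u\in C^2(\Rd)^m:\|u\|_{\Rd}\le K\}$ and $X:=\bigcup_K X_K$. By the Arzel\`a--Ascoli theorem, $X_K^0:=\{u\in X_K:u_1(0)=0\}$ is compact in $C^2_{\rm loc}$.

\subsection{Assumptions}
The coefficients are measurable and stationary with respect to an ergodic measure-preserving action $(\tau_z)_{z\in\Rd}$ on a probability space $(\Omega,\mathcal F,\Prob)$. There is $\Lambda\ge1$ such that, for every $\omega$, the matrices $A_\alpha$ are symmetric and
\begin{gather}
\|A_\alpha\|_{C^{0,1}(\Rd)},\ \|b_\alpha\|_{C^{0,1}(\Rd)},\ \|c_{\alpha\beta}\|_{C^{0,1}(\Rd)},\ \|\sigma_{\alpha\beta}\|_{C^{0,1}(\Rd)}\le\Lambda,\qquad A_\alpha\ge\Lambda^{-1}I,\label{A1}\\
c_{\alpha\beta}\le0\ \text{ if }\alpha\ne\beta,\qquad\sum_\beta c_{\alpha\beta}\ge0,\qquad\sigma_{\alpha\beta}\ge0,\qquad\sum_\beta\sigma_{\alpha\beta}\ge\Lambda^{-1}.\label{A2}
\end{gather}
The coupling is full: for each $y\in\Rd$ and each nonempty $J\subsetneq\{1,\dots,m\}$,
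\begin{equation}\label{A3}
c_{\alpha\beta}(y,\omega)\le-\Lambda^{-1}\quad\text{for some }\alpha\in J,\ \beta\notin J.
\end{equation}
These are the hypotheses of \cite{AS}, less two regularity conditions on $A_\alpha$ that we do not need.

\subsection{The random medium}
Everything below depends on $\omega$ only through the coefficients. Passing to their law, we may therefore assume that $\Omega$ is the set of all coefficient fields satisfying \eqref{A1}--\eqref{A3}, that $\tau_z$ is translation by $z$, and that $\Prob$ is an ergodic invariant Borel measure. With the topology of locally uniform convergence, $\Omega$ is a compact metrizable space and the action is continuous.

We use the ergodic theorem in the following form; see \cite[Theorem 7.2]{JKO}.

\begin{prop}\label{erg}
Let $(T_y)_{y\in\Rd}$ be a continuous action on a compact metric space, preserving a Borel probability measure $\nu$, and let $f$ be a bounded Borel function. There is a bounded measurable $f^*$ with $\int f^*\,d\nu=\int f\,d\nu$ such that, for $\nu$-a.e.\ $\xi$,
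\begin{equation*}
\lim_{\ep\to0}\fint_{B/\ep}f(T_y\xi)\,dy=f^*(\xi)\quad\text{for every ball }B.
\end{equation*}
If $\nu$ is ergodic, then $f^*=\int f\,d\nu$ almost everywhere.
\end{prop}

\subsection{The logarithmic form of the system}
Let $L_\alpha:=-\tr(A_\alpha D^2)+b_\alpha\cdot D$ and
\begin{equation*}
F^\mu_\alpha[u]:=L_\alpha u_\alpha+A_\alpha Du_\alpha\cdot Du_\alpha+\sum_\beta(\mu\sigma_{\alpha\beta}-c_{\alpha\beta})e^{u_\alpha-u_\beta}.
\end{equation*}
We write $F^\mu_\alpha[u](y,\omega)$ when the point and the environment matter. If $\varphi_\alpha=e^{-u_\alpha}$, then
\begin{equation}\label{HC}
L_\alpha\varphi_\alpha+\sum_\beta(c_{\alpha\beta}-\mu\sigma_{\alpha\beta})\varphi_\beta=-F_\alpha^\mu[u]\,\varphi_\alpha .
\end{equation}
For $\mu\ge0$, the weights $\mu\sigma_{\alpha\beta}-c_{\alpha\beta}$ with $\beta\ne\alpha$ are nonnegative, and the term $\beta=\alpha$ does not depend on $u$. This gives the first two of the following properties, and the third is clear.
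\begin{enumerate}
\item[(F1)] $F^\mu_\alpha[u](y)$ is convex in $u$, and does not change when a scalar constant is added to $u$.
\item[(F2)] If $u_\beta(y)-v_\beta(y)\le u_\alpha(z)-v_\alpha(z)$ for all $\beta$ and all $y$ near $z$, then $F^\mu_\alpha[u](z)\ge F^\mu_\alpha[v](z)$.
\item[(F3)] If $u\in X_K$, $\mu,\mu'\in[0,K]$ and $\eta$ is a scalar $C^2$ function, then wherever $|D\eta|\le K$,
\begin{equation*}
\big|F^{\mu'}_\alpha[u+\eta]-F^\mu_\alpha[u]\big|\le C_K\big(|D\eta|+|D^2\eta|+|\mu-\mu'|\big).
\end{equation*}
\end{enumerate}
By \eqref{A1} and \eqref{A2}, linear functions satisfy $h_-\le F^\mu[p\cdot y]\le h_+$, where
\begin{equation}\label{hpm}
h_-(p,\mu):=\Lambda^{-1}(|p|^2+\mu)-\Lambda(|p|+m),\qquad h_+(p,\mu):=\Lambda(|p|^2+|p|+m\mu).
\end{equation}

\subsection{Facts from elliptic theory}
Let $L=-\tr(AD^2)+b\cdot D$ be a scalar uniformly elliptic operator with bounded Lipschitz coefficients. We use two textbook facts.
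\begin{enumerate}
\item[(E1)] If $L\varphi=f$ in a ball, then on any smaller concentric ball $\|\varphi\|_{C^1}\le C(\|\varphi\|_\infty+\|f\|_\infty)$ and $\|\varphi\|_{C^{2,1/2}}\le C(\|\varphi\|_\infty+\|f\|_{C^{0,1/2}})$. The constant depends only on $d$, the radii and the bounds on the coefficients \cite[Chapters 6 and 9]{GT}.
\item[(E2)] For $N>0$, the operator $L+N$ is a bijection from $C^{2,1/2}(\Rd)$ onto $C^{0,1/2}(\Rd)$, and its inverse preserves order \cite[Sections 2.9 and 4.3]{K}.
\end{enumerate}
We also use the Harnack inequality for cooperative systems of Busca and Sirakov \cite[Corollary 8.1]{BS}; see also \cite{AGM}. Its constant is uniform in our setting because, by \eqref{A1}, each coefficient provided by \eqref{A3} stays below $-(2\Lambda)^{-1}$ on a ball of fixed radius.

\begin{prop}\label{harnack}
Let $q_{\alpha\beta}$ be continuous, with $|q_{\alpha\beta}|\le N$, and with $q_{\alpha\beta}\le c_{\alpha\beta}$ for $\alpha\ne\beta$. If $\varphi$ is a positive $C^2$ solution of $L_\alpha\varphi_\alpha+\sum_\beta q_{\alpha\beta}\varphi_\beta=0$ in $B(z,6)$, then
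\begin{equation*}
\max_\alpha\sup_{B(z,2)}\varphi_\alpha\le C(d,m,\Lambda,N)\,\min_\alpha\inf_{B(z,2)}\varphi_\alpha .
\end{equation*}
\end{prop}

\begin{lem}\label{interior}
Let $0\le\mu\le N$, and let $u$ be a $C^2$ solution of $F^\mu[u]=g$ in $B(z,6)$, where $g$ is $C^1$, $|g_\alpha|\le N$ and $|Dg_\alpha|\le N(1+|Du_\alpha|)$. Then $\|u\|_{B(z,1)}\le C(d,m,\Lambda,N)$.
\end{lem}

\begin{proof}
We may assume $u_1(z)=0$. By \eqref{HC}, Proposition~\ref{harnack} applies to $\varphi=e^{-u}$ and gives $C^{-1}\le\varphi_\alpha\le C$ in $B(z,2)$. Thus $L_\alpha\varphi_\alpha$ is bounded there, and (E1) bounds $D\varphi_\alpha$ in $B(z,\frac32)$. It follows that $Du_\alpha$, $Dg_\alpha$ and the Lipschitz norm of $L_\alpha\varphi_\alpha$ are bounded in that ball. Now (E1) bounds $\varphi_\alpha$ in $C^{2,1/2}(B(z,1))$, and we take logarithms.
\end{proof}

\section{Main results}\label{results}

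For $\delta\in(0,1]$, $p\in\Rd$ and $\mu\ge0$, let $v^\delta=v^\delta(y,\omega;p,\mu)$ be the bounded solution of the approximate cell problem
\begin{equation}\label{cell}
\delta v^\delta+F^\mu[p\cdot y+v^\delta]=0\quad\text{in }\Rd .
\end{equation}
As in \cite[Proposition 5.1]{AS}, the effective Hamiltonian is given almost surely by
\begin{equation}\label{Hdef}
\Hb(p,\mu)=\limsup_{\delta\to0}\big(-\delta v^\delta_1(0,\omega;p,\mu)\big),
\end{equation}
and we set
\begin{equation}\label{lbar}
\lb:=\sup\Big\{\mu\ge0:\min_{p}\Hb(p,\mu)\le0\Big\},\qquad\Theta:=\operatorname*{argmin}_{p}\Hb(p,\lb).
\end{equation}
These definitions are justified in Sections~\ref{aux} and~\ref{effective}.

By a principal eigenpair we mean a solution $(\lambda_\ep,\varphi^\ep)$ of \eqref{eq}--\eqref{bc} whose components $\varphi^\ep_\alpha$ belong to $C^2(U)\cap C(\overline U)$. For smooth $U$ it exists and is unique up to a multiple of $\varphi^\ep$ (see \cite{Sw} and \cite[Section 2.5]{AS}). Our argument applies to any such solution.

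\begin{thm}\label{main}
There is an event $\Omega_0$ of full probability on which the following holds. Let $U$ be a bounded domain, let $x_0\in U$, and let $(\lambda_\ep,\varphi^\ep)$ be principal eigenpairs with $\varphi_1^\ep(x_0)=1$.
\begin{enumerate}
\item[(i)] $\lambda_\ep\ge\lb$ for every $\ep$, and $\lambda_\ep\to\lb$ as $\ep\to0$.
\item[(ii)] Every sequence $\ep\to0$ has a subsequence along which all the functions $-\ep\log\varphi^\ep_\alpha$ converge locally uniformly in $U$ to one locally Lipschitz function $\psi$, and $D\psi\in\Theta$ almost everywhere.
\item[(iii)] If $\Theta=\{\overline\theta\}$, then for each $\alpha$, as $\ep\to0$,
\begin{equation*}
-\ep\log\varphi^\ep_\alpha(x,\omega)\to\overline\theta\cdot(x-x_0)\quad\text{locally uniformly in }U.
\end{equation*}
\end{enumerate}
\end{thm}

Parts (i) and (iii) contain \cite[Theorem 2]{AS}. In that statement the converging quantity is written $\ep^2\lambda_\ep$, which by \cite[Section 2.5]{AS} stands for the principal eigenvalue of the unscaled system in $U/\ep$. With the scaling of \eqref{eq} this eigenvalue is $\lambda_\ep$ itself, as in the introduction of \cite{AS}.

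The same method shows that \eqref{Hdef} is a true limit (Proposition~\ref{full}), and yields the homogenization result \cite[Theorem 1]{AS}.

\begin{thm}\label{hom}
There is an event of full probability on which the following holds. Let $U$ be a domain, $g\in C(U)$ and $0\le\mu_\ep\to\mu$. Let $u^\ep$ be continuous viscosity solutions of $F^{\mu_\ep}[u^\ep]=g(\ep y)$ in $U/\ep$, and suppose that $\ep u^\ep_\alpha(x/\ep)\to u(x)$ locally uniformly in $U$ for every $\alpha$. Then $\Hb(Du,\mu)=g$ in $U$ in the viscosity sense.
\end{thm}

The separate question of when $\Theta$ is a single point, addressed in \cite[Theorem 3]{AS}, is not considered here.

\section{The approximate cell problem}\label{aux}

This section is deterministic. Given $\delta$, $p$, $\mu$ and $\omega$, write $G[v]:=\delta v+F^\mu[p\cdot y+v]$.

\begin{lem}\label{comp}
Let $v,w\in X$, with $w-v$ bounded above. If $G[w]\le G[v]+k$ in $\Rd$ for a constant $k$, then $\delta(w-v)\le k$.
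\end{lem}

\begin{proof}
For $0<\gamma<1$, the quantity $w_\alpha-v_\alpha-\gamma\zeta$ attains its maximum over all indices and points, say at $(\alpha,z)$. By (F2) and (F3),
\begin{equation*}
F^\mu_\alpha[p\cdot y+w](z)\ge F^\mu_\alpha[p\cdot y+v+\gamma\zeta](z)\ge F^\mu_\alpha[p\cdot y+v](z)-C\gamma .
\end{equation*}
Hence $\delta(w_\alpha-v_\alpha)(z)\le k+C\gamma$, and so $\delta(w-v-\gamma\zeta)\le k+C\gamma$ everywhere. Let $\gamma\to0$.
\end{proof}

\begin{prop}\label{vdelta}
Problem \eqref{cell} has exactly one bounded solution $v^\delta\in X$. It has the following properties, where $K$ depends only on $d$, $m$, $\Lambda$ and a bound for $|p|+\mu$.
\begin{enumerate}
\item[(i)] $h_-(p,\mu)\le-\delta v^\delta\le h_+(p,\mu)$ and $v^\delta\in X_K$.
\item[(ii)] $v^\delta(y,\omega)$ is continuous in $\omega$, and $v^\delta(y+z,\omega)=v^\delta(y,\tau_z\omega)$.
\item[(iii)] $-\delta v^\delta_\alpha(y,\omega;p,\mu)$ is convex in $p$, and locally Lipschitz in $(p,\mu)$ uniformly in $\delta,y,\omega$.
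\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{comp}. For existence we use monotone iteration. In terms of $\varphi=e^{-v^\delta}$, problem \eqref{cell} reads $(L_\alpha+2A_\alpha p\cdot D)\varphi_\alpha=f_\alpha(y,\varphi)$, where
\begin{equation*}
f_\alpha(y,\varphi):=\big(A_\alpha p\cdot p+b_\alpha\cdot p-\delta\log\varphi_\alpha\big)\varphi_\alpha+\sum_\beta(\mu\sigma_{\alpha\beta}-c_{\alpha\beta})\varphi_\beta .
\end{equation*}
At the constant $\varphi=e^{h/\delta}$ we have $f_\alpha=(F^\mu_\alpha[p\cdot y]-h)e^{h/\delta}$. So $e^{h_-/\delta}$ is a subsolution and $e^{h_+/\delta}$ is a supersolution. Choose $N>0$ so large that $f_\alpha+N\varphi_\alpha$ is nondecreasing in every $\varphi_\beta$ between these two constants. Starting from $\varphi^0=e^{h_-/\delta}$, use (E2) to solve
\begin{equation*}
(L_\alpha+2A_\alpha p\cdot D+N)\varphi^{k+1}_\alpha=f_\alpha(y,\varphi^k)+N\varphi^k_\alpha .
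\end{equation*}
The iterates increase and stay below $e^{h_+/\delta}$. By (E1) they are bounded in $C^1(\Rd)$, and then in $C^{2,1/2}(\Rd)$. Their limit gives a solution $v^\delta\in X$ with $h_-\le-\delta v^\delta\le h_+$. Lemma~\ref{interior}, with $u=p\cdot y+v^\delta$ and $g=-\delta v^\delta$, completes (i).

If $\omega_n\to\omega$, then by (i) the solutions for $\omega_n$ are precompact in $C^2_{\rm loc}$, and each limit is a bounded solution in $X$ for $\omega$. Thus both claims in (ii) follow from uniqueness.

By (F1), a convex combination of the solutions for $p$ and $p'$ satisfies $G\le0$ for the same combination of $p$ and $p'$. By (F3), the solution for $(p',\mu')$ satisfies $|G|\le C(|p-p'|+|\mu-\mu'|)$ for the parameters $(p,\mu)$. Lemma~\ref{comp} now gives (iii).
\end{proof}

Using $v^\delta\pm\gamma\zeta$ as test functions in the proof of Lemma~\ref{comp}, one sees that $v^\delta$ is also the only bounded continuous viscosity solution of \eqref{cell}. It is therefore the function used in \cite{AS}.

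\section{The effective Hamiltonian and the averaging inequality}\label{effective}

\begin{prop}\label{Hbar}
There are a continuous function $\Hb:\Rd\times[0,\infty)\to\R$, convex in $p$, and an event $\Omega_1$ of full probability, such that \eqref{Hdef} holds for all $(p,\mu)$ and all $\omega\in\Omega_1$. The number $\lb$ is finite, $\Theta$ is nonempty, and
\begin{equation}\label{theta}
\Theta=\{p:\Hb(p,\lb)\le0\}=\{p:\Hb(p,\lb)=0\}.
\end{equation}
\end{prop}

\begin{proof}
The right side of \eqref{Hdef} is a Borel function of $\omega$, by Proposition~\ref{vdelta}(ii). It is translation invariant, because
\begin{equation}\label{slow}
|\delta v^\delta_\alpha(y,\omega)-\delta v^\delta_1(0,\omega)|\le\delta K(1+|y|).
\end{equation}
Hence it is almost surely constant for each $(p,\mu)$. By Proposition~\ref{vdelta}(iii) it is convex in $p$ and locally Lipschitz in $(p,\mu)$, so it is enough to discard a null set for each rational $(p,\mu)$.

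Since $h_-\le\Hb\le h_+$, we see from \eqref{hpm} that the set $\{(p,\mu):\Hb(p,\mu)\le0\}$ is compact and contains $(0,0)$. The supremum in \eqref{lbar} is thus finite and attained. If $\Hb(p,\lb)<0$ for some $p$, then by continuity $\lb$ could be increased. So $\min\Hb(\cdot,\lb)=0$, which gives \eqref{theta}.
\end{proof}

The next lemma relates $\Hb$ to entire solutions. Nothing is claimed about the slope of $w$ in (i), so this is not a statement about correctors.

\begin{lem}\label{slopes}
Let $\omega\in\Omega_1$, $p\in\Rd$ and $\mu\ge0$.
\begin{enumerate}
\item[(i)] There is $w\in X$ with $F^\mu[w]=\Hb(p,\mu)$ in $\Rd$.
\item[(ii)] If $u\in X$ satisfies $F^\mu[u]\le h$ in $\Rd$, and $u_1(y)=p\cdot y+o(|y|)$ as $|y|\to\infty$, then $\Hb(p,\mu)\le h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a sequence $\delta\to0$ realizing the upper limit in \eqref{Hdef}. Along a subsequence, $p\cdot y+v^\delta-v^\delta_1(0)$ converges in $C^2_{\rm loc}$ to some $w\in X$. Pass to the limit in \eqref{cell}, using \eqref{slow}.

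(ii) For $0<\gamma<1$, the function $w:=u-p\cdot y-\gamma\zeta$ belongs to $X$ and is bounded above by a constant $M_\gamma$. By (F3), $G[w]\le\delta M_\gamma+h+C\gamma$, with $C$ independent of $\delta$ and $\gamma$. Lemma~\ref{comp} gives
\begin{equation*}
\delta w_1(0)-\delta v^\delta_1(0)\le\delta M_\gamma+h+C\gamma .
\end{equation*}
Let $\delta\to0$, and then $\gamma\to0$.
\end{proof}

Since $C(\Omega)$ is separable, Proposition~\ref{erg} provides an event $\Omega_0\subseteq\Omega_1$ of full probability such that, for $\omega\in\Omega_0$,
\begin{equation}\label{generic}
\lim_{\ep\to0}\fint_{B/\ep}f(\tau_y\omega)\,dy=\E f\quad\text{for every }f\in C(\Omega)\text{ and every ball }B.
\end{equation}
We now come to the key step.

\begin{prop}[Averaging inequality]\label{avg}
Let $\omega\in\Omega_0$, let $B$ be a ball, and let $\ep_j\to0$ and $0\le\mu_j\to\mu$. Suppose that the functions $u^j$ satisfy
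\begin{equation*}
\|u^j\|_{2B/\ep_j}\le K,\qquad F^{\mu_j}[u^j](\cdot,\omega)\le h\quad\text{in }B/\ep_j,
\end{equation*}
and that $\ep_ju^j_1(x/\ep_j)\to\psi(x)$ uniformly in $B$. Then
\begin{equation*}
\Hb\Big(\fint_BD\psi\,dx,\ \mu\Big)\le h .
\end{equation*}
\end{prop}

\begin{proof}
Take $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$. Since $|u^j|\le C/\ep_j$ in $2B/\ep_j$, after replacing $u^j$ by $\chi(\ep_jy)u^j$ and enlarging $K$ we may assume that $u^j\in X_K$.

For $\omega'\in\Omega$ and $u\in X_K$, define
\begin{equation*}
T_y(\omega',u):=\big(\tau_y\omega',\ u(y+\cdot)-u_1(y)\big).
\end{equation*}
This takes values in the compact metrizable space $Y:=\Omega\times X_K^0$, and restricts to a continuous action of $\Rd$ on $Y$. Define probability measures $\nu_j$ on $Y$ by
\begin{equation*}
\int f\,d\nu_j:=\fint_{B/\ep_j}f\big(T_y(\omega,u^j)\big)\,dy,\qquad f\in C(Y).
\end{equation*}
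Along a subsequence they converge weakly to a probability measure $\nu$, which has four properties.

\smallskip
(a) \emph{$\nu$ is $T$-invariant.} Indeed, translating $B/\ep_j$ by a fixed vector changes only a vanishing fraction of its volume.

(b) \emph{The first marginal of $\nu$ is $\Prob$.} This is \eqref{generic}. In particular, $\omega'\in\Omega_1$ for $\nu$-a.e.\ $(\omega',u)$.

(c) \emph{For $\nu$-a.e.\ $(\omega',u)$, we have $F^\mu[u](\cdot,\omega')\le h$ in $\Rd$.} The function
\begin{equation*}
f(\omega',u):=\max_\alpha\big(F^\mu_\alpha[u](0,\omega')-h\big)_+
\end{equation*}
is continuous on $Y$, and $\int f\,d\nu_j\le C|\mu_j-\mu|$ by (F3). Hence $f=0$ $\nu$-a.e. By (a), the same holds for $f\circ T_y$, simultaneously for all rational $y$. The claim follows by continuity in $y$.

(d) \emph{$\int Du_1(0)\,d\nu=\fint_BD\psi\,dx$.} Indeed, $\int Du_1(0)\,d\nu_j$ is the average over $B$ of the gradient of $\ep_ju^j_1(x/\ep_j)$, and this converges to $\fint_BD\psi\,dx$ by the divergence theorem.

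\smallskip
Apply Proposition~\ref{erg} on $(Y,\nu)$ to the components of $Du_1(0)$. We get a bounded measurable vector $P=P(\omega',u)$ such that
\begin{equation*}
\int P\,d\nu=\fint_BD\psi\,dx
\end{equation*}
and, $\nu$-almost surely, $\fint_{B'/\ep}Du_1\,dy\to P$ for every ball $B'$. The functions $\ep u_1(x/\ep)$ are uniformly Lipschitz and vanish at $0$, and each of their limits has average gradient $P$ on every ball. They therefore converge locally uniformly to $P\cdot x$, which means that $u_1(y)=P\cdot y+o(|y|)$.

By (b), (c) and Lemma~\ref{slopes}(ii), we have $\Hb(P,\mu)\le h$ $\nu$-almost surely. Jensen's inequality finishes the proof.
\end{proof}

\section{Convergence of the eigenvalue and concentration}\label{conc}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\omega\in\Omega_0$ and put $u^\ep_\alpha(y):=-\log\varphi^\ep_\alpha(\ep y)$. By \eqref{HC},
\begin{equation*}
F^{\lambda_\ep}[u^\ep]=0\quad\text{in }U/\ep,\qquad u^\ep_\alpha\to+\infty\quad\text{at }\partial(U/\ep).
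\end{equation*}

\emph{Step 1: the lower bound.} By \eqref{theta} and Lemma~\ref{slopes}(i), there is $w\in X$ with $F^{\lb}[w]=0$. The quantity $w_\alpha-u^\ep_\alpha$ attains its maximum over all indices and all points of $U/\ep$. At a maximum, (F2) gives
\begin{equation*}
0=F^{\lb}_\alpha[w]\ge F^{\lb}_\alpha[u^\ep]=(\lb-\lambda_\ep)\sum_\beta\sigma_{\alpha\beta}\,e^{u^\ep_\alpha-u^\ep_\beta}.
\end{equation*}
The sum is positive, so $\lambda_\ep\ge\lb\ge0$.

\smallskip
\emph{Step 2: compactness.} For small $\ep$, the closure of $B(z,1)$ lies in $U/\ep$, where $z=x_0/\ep$. In this ball let $s:=1-|y-z|^2$ and $\eta:=-2\log s$. Then
\begin{align*}
F^{\lambda_\ep}_\alpha[\eta]&=\frac{8A_\alpha(y-z)\cdot(y-z)}{s^2}-\frac{4\tr A_\alpha-4b_\alpha\cdot(y-z)}{s}+\sum_\beta(\lambda_\ep\sigma_{\alpha\beta}-c_{\alpha\beta})\\
&\ge\frac{8(1-s)}{\Lambda s^2}-\frac Cs+\frac{\lambda_\ep}\Lambda\ \ge\ \frac{\lambda_\ep}\Lambda-C' .
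\end{align*}
At a maximum of $u^\ep_\alpha-\eta$ over all indices and all points of the ball, (F2) gives $F^{\lambda_\ep}_\alpha[\eta]\le0$. Thus $\lambda_\ep\le\Lambda C'$.

By Lemma~\ref{interior}, for each $V\Subset U$ we now have $\|u^\ep\|_{V/\ep}\le K$ for small $\ep$. The functions
\begin{equation*}
\psi^\ep_\alpha(x):=\ep u^\ep_\alpha(x/\ep)=-\ep\log\varphi^\ep_\alpha(x)
\end{equation*}
therefore satisfy $|D\psi^\ep_\alpha|\le K$ and $|\psi^\ep_\alpha-\psi^\ep_\beta|\le K\ep$ in $V$. Also $\psi_1^\ep(x_0)=0$, and $U$ is connected. Hence every sequence $\ep\to0$ has a subsequence along which $\lambda_\ep\to\mu$ for some $\mu\ge\lb$, and all the $\psi^\ep_\alpha$ converge locally uniformly to one locally Lipschitz function $\psi$ with $\psi(x_0)=0$.

\smallskip
\emph{Step 3: identification of the limit.} Proposition~\ref{avg} gives
\begin{equation*}
\Hb\Big(\fint_BD\psi\,dx,\ \mu\Big)\le0\quad\text{for every ball $B$ with }2B\Subset U.
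\end{equation*}
By the definition \eqref{lbar}, this forces $\mu\le\lb$. So $\mu=\lb$, which proves (i). By \eqref{theta}, all the averages $\fint_BD\psi\,dx$ then lie in the closed set $\Theta$, and Lebesgue's differentiation theorem gives (ii). If $\Theta=\{\overline\theta\}$, the only possible limit is $\psi(x)=\overline\theta\cdot(x-x_0)$, which proves (iii).
\end{proof}

\section{Homogenization as a by-product}\label{homog}

Applied to $v^\delta$, the averaging inequality gives the almost sure limit that is obtained in \cite[Section 6]{AS} from the metric problem. By bounded convergence, it also gives the limit in $L^1(\Omega)$ stated in \cite[Proposition 5.1]{AS}.

\begin{prop}\label{full}
Almost surely, for all $p$, $\mu$ and $\alpha$, we have $\delta v^\delta_\alpha(x/\delta,\omega;p,\mu)\to-\Hb(p,\mu)$ as $\delta\to0$, locally uniformly in $x\in\Rd$.
\end{prop}

\begin{proof}
By Proposition~\ref{vdelta} it suffices to treat $\alpha=1$ and one pair $(p,\mu)$. Let $\omega\in\Omega_0$. The functions $V^\delta(x):=\delta v^\delta_1(x/\delta)$ are uniformly bounded and $K$-Lipschitz. Let $V$ be their locally uniform limit along a sequence $\delta_j\to0$, and set $V_r(x):=\fint_{B(x,r)}V$. This function is bounded and $C^1$, with $DV_r(x)=\fint_{B(x,r)}DV$. For fixed $x$ and $r$ and for large $j$,
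\begin{equation*}
F^\mu[p\cdot y+v^{\delta_j}]=-\delta_jv^{\delta_j}\le-V_r(x)+3Kr\quad\text{in }B(x,r)/\delta_j .
\end{equation*}
Proposition~\ref{avg} therefore gives $V_r+\Hb(p+DV_r,\mu)\le3Kr$ in $\Rd$. Evaluate this at a maximum of $V_r-\gamma\zeta$, where $|DV_r|\le\gamma$. Letting $\gamma\to0$ and then $r\to0$, we get $V\le-\Hb(p,\mu)$. Together with \eqref{Hdef}, this shows that $\delta v^\delta_1(0,\omega)\to-\Hb(p,\mu)$.

The bounded Borel functions $g_n(\omega):=\sup_{\delta<1/n}|\delta v_1^\delta(0,\omega)+\Hb(p,\mu)|$ thus satisfy $\E g_n\to0$. By stationarity and Proposition~\ref{erg}, almost surely, for every $n$ and every ball $B$,
\begin{equation*}
\limsup_{\delta\to0}\fint_B|V^\delta+\Hb(p,\mu)|\,dx\le\lim_{\delta\to0}\fint_{B/\delta}g_n(\tau_y\omega)\,dy=\E g_n .
\end{equation*}
So $V^\delta\to-\Hb(p,\mu)$ in $L^1_{\rm loc}$, and by the Lipschitz bound the convergence is locally uniform.
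\end{proof}

What remains is the perturbed test function argument of Evans \cite{E}.

\begin{proof}[Proof of Theorem~\ref{hom}]
Fix $\omega$ for which Proposition~\ref{full} holds. Suppose that $\phi$ is smooth and that $u-\phi$ has a strict local maximum at $x_1$. Let $p:=D\phi(x_1)$ and
\begin{equation*}
W^\ep(y):=\ep^{-1}\phi(\ep y)+v^\ep(y,\omega;p,\mu).
\end{equation*}
Then $\ep(u^\ep_\alpha-W^\ep_\alpha)(x/\ep)\to u(x)-\phi(x)+\Hb(p,\mu)$ locally uniformly. Hence $u^\ep_\alpha-W^\ep_\alpha$ has a maximum, over all indices and locally in $y$, at some $(\alpha_\ep,y_\ep)$ with $\ep y_\ep\to x_1$. The viscosity inequality and the monotonicity of the coupling, as in (F2), give $F^{\mu_\ep}_{\alpha_\ep}[W^\ep](y_\ep)\le g(\ep y_\ep)$. By (F3) with $\eta=\ep^{-1}\phi(\ep y)-p\cdot y$, and by \eqref{cell}, the left side equals $-\ep v^\ep_{\alpha_\ep}(y_\ep)+o(1)$, which tends to $\Hb(p,\mu)$. Thus $\Hb(D\phi(x_1),\mu)\le g(x_1)$. At a strict local minimum, the same argument applies with the inequalities reversed.
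\end{proof}

\end{document}
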